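# Fast Sketching of Tensor Products of Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A product of kernels is the Gram matrix of a set of tensor products. Known algorithms for approximating such a matrix spectrally pay a polynomial in the number $p$ of factors. Repeated squaring lowers this cost when the factors are equal, but it does not apply when they differ. We remove the polynomial dependence on $p$ for arbitrary factors. Given $n$ tensor products whose factors have $Z$ nonzero entries in total, we compute a $(1\pm\epsilon)$ spectral approximation, up to a ridge term $\lambda I$, with $\tilde O(\epsilon^{-2}s)$ rows in time $\tilde O(\epsilon^{-2}(Z+ns))$. Here $s$ is the statistical dimension. For constant $\epsilon$, this is the size of the input plus the size of the output, up to polylogarithmic factors. The main step is a data-dependent reduction from rank-one tensors of any order to short sums of rank-one tensors of polylogarithmic order. The reduction preserves linear combinations, so it also applies to low-rank tensors, kernel mean embeddings and neural tangent kernels with pooling.

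## 1 Introduction

Many kernels are products of simpler ones. The polynomial kernel is a product of $p$ equal factors, and a separable kernel on $\mathbb R^d$ has one factor for each coordinate. In both cases the kernel matrix is $K=A^\top A$, where each column of $A$ is a tensor product $x_1\otimes\cdots\otimes x_p$. Since $A$ has exponentially many rows, one looks for a matrix $W$ with few rows such that
$$(1-\epsilon)(K+\lambda I)\preceq W^\top W+\lambda I\preceq(1+\epsilon)(K+\lambda I).\tag{1}$$
The natural number of rows is the statistical dimension $s=\operatorname{tr}[K(K+\lambda I)^{-1}]$.

Let $Z$ be the total number of nonzero entries in the factors. The first subspace embeddings for this problem were exponential in $p$ [ANW14]. Ahle et al. [AKK+20] obtained time $\tilde O(\epsilon^{-2}(p^4Z+p^5ns))$. Song, Woodruff, Yu and Zhang [SWYZ21] studied the regime where $p$ is polynomially large, and obtained $\tilde O(nd+\epsilon^{-2}n^2p^2)$ for equal factors. Woodruff and Zandieh [WZ22] obtained $\tilde O(Z+\operatorname{poly}(p,1/\epsilon)\,ns^2)$ for different factors. In each bound, a power of $p$ multiplies the size of the sketch. This leads to the following question.

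> *Can a tensor product of arbitrarily many different factors be sketched in time nearly linear in the size of the input plus the size of the output?*

We show that it can. Our contributions are as follows.

- We achieve (1) with $\tilde O(\epsilon^{-2}s)$ rows in time $\tilde O(\epsilon^{-2}(Z+ns))$ (Theorem 5.1). Factors may be different or repeated, and a repeated factor is counted once in $Z$.
- We prove an order reduction theorem (Theorem 4.7). It replaces $N$ rank-one tensors of any order by sums of $\tilde O(N)$ rank-one tensors of polylogarithmic order.
- We allow columns that are sums of rank-one tensors, at the statistical dimension of the sums. This gives almost linear time estimates of tensor norms, and sketches of pooled kernels (Sections 6.2 and 6.3).
- If a sparse output is allowed, we replace $s$ by the largest statistical dimension of a small ball of data points (Section 6.4).

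### 1.1 Related Work

**Oblivious sketches for tensors.** TensorSketch [PP13] and Khatri–Rao sketches [BM26] need dimension exponential in the order. Tree sketches [AKK+20] and tensor-train sketches [CDF26] have polynomial dependence on it. We use the sketch of [AKK+20], but only at polylogarithmic order.

**Data-dependent methods.** Recursive Nyström sampling [MM17] makes $\tilde O(ns)$ kernel evaluations, each of which reads every factor. The algorithms of [WZ20, WZ22] sample rows of $A$ by leverage scores. Our algorithm also depends on the data, and [WZ22] is the closest earlier result.

**Techniques.** We use ball growing [Awe85], shifted grids [Cha98] and color coding [AYZ95]. Two further ideas come from quantum learning. Smooth threshold measurements barely disturb a product state [AR19, BO21]. A product state near a known one is concentrated on components of low weight, as used in [BBK+24]. We prove the versions we need, and our algorithm is classical.

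**Roadmap.** Section 2 fixes notation and Section 3 outlines the proof. Section 4 gives the order reduction. Section 5 combines it with a base sketch and compares the result with earlier work. Section 6 gives applications. Three proofs are deferred to the appendix.

## 2 Preliminaries

We write $\|\cdot\|$ for the Euclidean and operator norms. We write $X\approx_\epsilon Y$ if $(1-\epsilon)Y\preceq X\preceq(1+\epsilon)Y$. For positive semidefinite $K$, let $s_\lambda(K)=\operatorname{tr}[K(K+\lambda I)^{-1}]$. This is monotone in $K$ and does not increase on passing to a principal submatrix. By Weyl's inequality, positive semidefinite $n\times n$ matrices satisfy
$$|s_\lambda(K)-s_\lambda(K')|\le n\|K-K'\|/\lambda.\tag{2}$$

We count operations on real numbers, including elementary functions, rounding and drawing a binomial random variable.

### 2.1 Definitions

Fix dimensions $d_1,\dots,d_q$ and multiplicities $p_1,\dots,p_q\ge1$. Put $d=\sum_jd_j$ and $p=\sum_jp_j$. The space $\mathcal H=\bigotimes_j(\mathbb C^{d_j})^{\otimes p_j}$ has $p$ tensor positions, which we call *slots*.

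**Definition 2.1 (Points).** A *point* is a tuple $x=(x_1,\dots,x_q)$ of unit vectors $x_j\in\mathbb C^{d_j}$. We write $\phi(x)=\bigotimes_jx_j^{\otimes p_j}\in\mathcal H$ and $\operatorname{nnz}(x)=\sum_j\operatorname{nnz}(x_j)$.

**Definition 2.2 (Input).** The input consists of real points $x^1,\dots,x^N$ and a matrix $\Gamma\in\mathbb R^{N\times n}$ with at most one nonzero per row, where $n\le N$. Put
$$\Phi=[\phi(x^1),\dots,\phi(x^N)],\qquad A=\Phi\Gamma,\qquad K=A^\top A,\qquad Z=\sum_i\operatorname{nnz}(x^i).$$

Each column of $A$ is thus a sum of rank-one tensors, whose norms and signs are stored in $\Gamma$. When $N=n$ and $\Gamma$ is diagonal, $A$ is a *Khatri–Rao matrix* and $\|\Gamma\|_F^2=\operatorname{tr}K$. We delete unused coordinates, so that $d\le Z$.

Let $\kappa=2+\|\Gamma\|_F^2/\lambda$. The notation $\tilde O$ hides powers of $\log(Ndp\kappa/(\epsilon\delta))$, where $\delta$ is the failure probability. In statements with a constant $\gamma\in(0,1]$, the power may depend on $\gamma$.

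### 2.2 Sketching Matrices

**Lemma 2.3 (Tree sketch, Theorem 3 in [AKK+20]).** Let $b,D,n\ge1$ be integers, let $s\ge1$ and $\delta'\in(0,1/2)$. There is a random real matrix $\Pi\in\mathbb R^{m\times D^b}$ with $m=s\cdot\operatorname{poly}(b,\log(nD/\delta'))$ and the following properties.

1. If $U\in\mathbb R^{D^b\times n}$ and $\mu>0$ are fixed and $s_\mu(U^\top U)\le s$, then $U^\top\Pi^\top\Pi U+\mu I\approx_{1/2}U^\top U+\mu I$ with probability at least $1-\delta'$.
2. $\Pi(v_1\otimes\cdots\otimes v_b)$ can be computed in time $(s+\sum_k\operatorname{nnz}(v_k))\cdot\operatorname{poly}(b,\log(nD/\delta'))$.
3. $\mathbb E[\Pi^\top\Pi]=I$, and $\|\Pi\|\le(mD)^{2b}$ always.

The cited theorem has failure probability $1/\operatorname{poly}(n)$, and item 1 follows by adding zero columns. Items 2 and 3 follow from its construction. The sketch is a binary tree of independent matrices, with fewer than $2b$ OSNAP leaves and fewer than $2b$ TensorSRHT nodes. Each leaf acts on its own factor, so the factors may differ and may be complex. Every base matrix $S$ satisfies $\mathbb E[S^\top S]=I$ and has Frobenius norm $\sqrt D$ or $m$.

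We also use a consequence of the matrix Bernstein inequality [Tro15, Theorem 6.1.1].

**Fact 2.4.** Let $Y$ be a random $n\times n$ matrix with $0\preceq Y\preceq bI$, where $b\ge1$, and let $\epsilon,\delta\in(0,1)$. With probability at least $1-\delta$, the average of $O(b^2\epsilon^{-2}\log(2n/\delta))$ independent copies is within $\epsilon$ of $\mathbb EY$ in operator norm.

## 3 Technical Overview

Suppose first that all points lie near one center $c$. In each slot, split the factor into a component along $c$ and an orthogonal component, which we call an *excitation*. Almost all of the norm of $\phi(x)$ lies on terms with polylogarithmically many excitations.

Now color the slots at random with polylogarithmically many colors, and keep the terms with at most one excitation of each color. The result is again a rank-one tensor, with one factor per color. This operation is an orthogonal projection. After a bounded reweighting it is essentially unbiased, so a few repetitions preserve the whole column span.

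The difficulty is that the points need not be near one center. Assigning each point to a cluster fails, because two nearly equal tensors in different clusters become orthogonal. We instead split the space $\mathcal H$ by a linear isometry. For each center in turn, we apply a smooth threshold to its number of excitations. A point well inside the ball goes to that center, a point well outside is unchanged, and a point near the boundary is divided between the two outcomes.

A divided tensor is no longer rank one. However, the threshold has a short Fourier series, and each Fourier mode maps rank-one tensors to rank-one tensors. A division therefore multiplies the number of terms by a polylogarithmic factor $\Lambda$, which does not depend on the radius. By making the balls large enough, we can find a radius whose boundary carries at most $1/(2\Lambda)$ times the weight of its interior. The total number of terms then stays linear.

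## 4 Fast Order Reduction for Tensor Products

Section 4.1 gives definitions and Section 4.2 proves three tools. Section 4.3 splits the data into balls, Section 4.4 reduces the order within a ball, and Section 4.5 states the result.

Throughout, $L\ge100\ln(2N)$ is an integer, $\eta=e^{-L/2}$, and $\gamma\in(0,1]$ is a constant. In this section $\tilde O$ hides powers of $L$ and $\log(dp)$.

### 4.1 Definitions

The distance $\rho$ between points is defined by
$$\rho(x,z)^2=\sum_jp_j\big(1-|\langle x_j,z_j\rangle|^2\big)=\frac12\sum_jp_j\|x_jx_j^*-z_jz_j^*\|_F^2.$$
The second expression gives the triangle inequality. The first gives
$$|\langle\phi(x),\phi(z)\rangle|\le e^{-\rho(x,z)^2/2}.\tag{3}$$

Fix a point $c$. For a set $S$ of slots, let $\mathcal H_S$ be the tensor product of $c_j^\perp$ in the slots of $S$ and $\operatorname{span}(c_j)$ in the other slots. These subspaces form an orthogonal decomposition of $\mathcal H$. The *number operator* $\mathcal N_c$ acts on $\mathcal H_S$ as multiplication by $|S|$. Equivalently, it is the sum over all slots of $I-c_jc_j^*$.

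### 4.2 Tools for Tensors

**Lemma 4.1 (Number operators).** Let $c,z$ be points, and put $\alpha_j=c_j^*z_j$ and $\xi_j=z_j-\alpha_jc_j$.

1. For $t>0$, the component of $\phi(z)$ on the eigenvalues $k$ of $\mathcal N_c$ with $|\sqrt k-\rho(z,c)|\ge t$ has squared norm at most $2e^{-t^2}$.
2. For real $\theta$, we have $e^{\mathrm i\theta\mathcal N_c}\phi(z)=\phi(z')$, where $z'_j=\alpha_jc_j+e^{\mathrm i\theta}\xi_j$. Moreover, $\rho(z',c)=\rho(z,c)$ and $\rho(z,z')\le|\theta|\rho(z,c)$.

*Proof.* The squared norms of the components of $\phi(z)$ give the law of a sum of independent Bernoulli variables, one per slot. Its mean is $\mu=\sum_jp_j\|\xi_j\|^2=\rho(z,c)^2$. The Chernoff bound for either tail beyond $a$ is $\exp(-(a\ln(a/\mu)-a+\mu))$. Applying $\ln y\le y-1$ with $y=\sqrt{\mu/a}$ gives
$$a\ln(a/\mu)-a+\mu\ge(\sqrt a-\sqrt\mu)^2,$$
which proves item 1.

For item 2, the exponential acts on each slot as $c_jc_j^*+e^{\mathrm i\theta}(I-c_jc_j^*)$. It leaves $\alpha_j$ unchanged, and $1-|\langle z_j,z_j'\rangle|^2\le\|z_j-z_j'\|^2\le\theta^2\|\xi_j\|^2$. ∎

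**Lemma 4.2 (Distance sketch).** Let $\nu\in(0,1)$. In time $O(k_0Z)$ we can compute $y^1,\dots,y^N\in\mathbb R^{k_0}$, with $k_0=O(L^5/\nu^2)$, such that with probability at least $1-e^{-L}$, all pairs satisfy
$$(1-\nu)\|y^i-y^{i'}\|\le\rho(x^i,x^{i'})\le(1+\nu)\|y^i-y^{i'}\|.$$

*Proof.* Each coordinate of the image of $x$ is $(2k_0)^{-1/2}\sum_j\sqrt{p_j}\langle g_j,x_j\rangle\langle g_j',x_j\rangle$, with fresh random sign vectors $g_j,g_j'$. Then $\|y^i-y^{i'}\|^2$ is $\rho(x^i,x^{i'})^2$ times an average of $k_0$ independent copies of $\zeta^2$. Here $\zeta$ has degree two in the signs and $\mathbb E\zeta^2=1$.

Hypercontractivity [O'D14, Theorem 9.21] gives $\|\zeta^2\|_{L^r}\le4r^2$. By the Marcinkiewicz–Zygmund inequality, the average is within $O(r^{5/2}/\sqrt{k_0})$ of $1$ in $L^r$. Take $r=2L$. By Markov's inequality, the average lies in $1\pm\nu/2$ except with probability $e^{-2L}$. This implies the stated inequalities, and we take a union bound over pairs. ∎

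Let $f(u)=(1+e^{10L\sin u})^{-1/2}$. Define $F(u)=f(u)$ for $|u|\le\pi/2$, $F(u)=1$ for $u<-\pi/2$, and $F(u)=0$ for $u>\pi/2$. Let $T=100L^2$, and let $f_T(u)=\sum_{|l|\le T}\hat f_le^{\mathrm ilu}$ be the truncated Fourier series of $f$.

**Lemma 4.3 (Smooth threshold).**

1. $F(u)^2+F(-u)^2=1$ for all real $u$.
2. If $u\ge1/4$, then $F(u)\le e^{-L}$ and $1-F(-u)\le e^{-L}$.
3. $|\hat f_l|\le1$ for all $l$, and $|f_T-f|\le e^{-L}$ on $\mathbb R$.

*Proof.* Item 1 is immediate. For item 2, $F(u)\le e^{-5L\sin(1/4)}\le e^{-L}$, and $1-F(-u)\le1-F(-u)^2=F(u)^2$.

On the strip $|\operatorname{Im}u|\le1/(20L)$ we have $|\operatorname{Im}(10L\sin u)|\le1$, so $e^{10L\sin u}$ has positive real part. Hence $f$ is analytic there and $|f|\le1$. Shifting the contour gives $|\hat f_l|\le e^{-|l|/(20L)}$. The truncation error is at most $40Le^{-5L}\le e^{-L}$. ∎

### 4.3 Splitting the Data into Balls

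We use the parameters
$$\Lambda=2T+1,\qquad J=4\Lambda L,\qquad \nu=\frac1{100J},\qquad R_\ell=2JT\big(5(k_0+1)^{3/2}\big)^\ell,$$
for $0\le\ell<\lceil1/\gamma\rceil$. Let $R_*=L^{O(1/\gamma)}$ be the largest $R_\ell$.

At level $\ell$ we use $k_0+1$ grids in $\mathbb R^{k_0}$. They have side $5(k_0+1)R_\ell$ and are shifted by $5tR_\ell(1,\dots,1)$ for $0\le t\le k_0$. For a ball of radius $2R_\ell$, each coordinate direction cuts the ball in at most one of these grids. Some level-$\ell$ cell therefore contains the ball. A level-$(\ell-1)$ cell has diameter at most $R_\ell$. For each nonempty cell we maintain a list and a count of the points that are still *live*.

A *term* is a vector $\beta\phi(z)$, stored as the pair $(\beta,z)$. A live point $i$ holds a vector $\psi_i$, which is a sum of $\Lambda^{t_i}$ terms. Its *weight* is
$$\Lambda^{t_i}\big(1+N\operatorname{nnz}(x^i)/Z\big).$$
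The output $\Psi$ has $N$ columns and one block of rows, a copy of $\mathcal H$, for each round. Entries that are not written are zero.

---

**Algorithm 1: Carving**

1. Compute the $y^i$ by Lemma 4.2. Mark every $i$ live, with $\psi_i=\phi(x^i)$ and $t_i=0$.
2. While some point is live, perform the next round $a$:
   1. Let $c=c_a$ be a live data point with the fewest nonzeros. Write $y^c$ for its image and $\Delta_i=\|y^i-y^c\|$.
   2. For each $\ell$, take a level-$\ell$ cell containing the ball of radius $2R_\ell$ about $y^c$. Choose the least $\ell$ whose cell has at most $N^{(\ell+1)\gamma}$ live points. Compute $\Delta_i$ for these points. Put $R=R_\ell$ and $h=R/(2J)$.
   3. Let $\omega(r)$ be the weight of the live points with $\Delta_i\le r$. Choose $r\in\{R+h,R+3h,\dots,2R-h\}$ with
   $$\omega(r+h)\le\Big(1+\frac1{2\Lambda}\Big)\omega(r-h).$$
   Put $u(k)=(k-r^2)/(3rh)$.
   4. For each live *inner* point, meaning $\Delta_i\le r-h$: write $\psi_i$ in block $a$ of column $i$, set $\psi_i=0$, and mark $i$ dead.
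   5. For each live *boundary* point, meaning $r-h<\Delta_i\le r+h$: write $f_T(u(\mathcal N_c))\psi_i$ in block $a$ of column $i$. Then replace $\psi_i$ by $f_T(-u(\mathcal N_c))\psi_i$ and increase $t_i$ by one.

---

The remaining live points are *outer* and are not changed. In the last step, each operator is a combination of $\Lambda$ exponentials of $\mathcal N_c$. By Lemmas 4.1 and 4.3, it turns each term into $\Lambda$ terms, and all coefficients $\beta$ have modulus at most $1$.

Let $\operatorname{pack}$ be the largest number of data points with pairwise distances $\rho>15\sqrt L$. From now on we assume that Lemma 4.2 succeeds.

**Lemma 4.4 (Cost of carving).** Algorithm 1 is well defined, has $t_i\le L$ throughout, and runs in time
$$\tilde O\big(Z+\min\{N^{1+\gamma},\,N\cdot\operatorname{pack}\}\big).$$
It writes at most $12N$ terms. The sum of $\operatorname{nnz}(z)+\operatorname{nnz}(c_a)$ over all written terms $\beta\phi(z)$, where $a$ is the block of the term, is $O(LZ)$.

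*Proof.* A level exists in step 2.2 because $(\ell+1)\gamma\ge1$ at the last level.

The live weight is initially $2N$. Suppose it is at most $2N$ at the start of a round. We have $\omega(R)\ge1$ because $c$ is live. If all $J$ radii failed in step 2.3, then $\omega(2R)>(1+1/(2\Lambda))^J\ge4^L>2N$. So $r$ exists. The round removes weight $\omega(r-h)$ and adds at most
$$\Lambda\big(\omega(r+h)-\omega(r-h)\big)\le\omega(r-h)/2.$$
Hence the live weight never exceeds $2N$, which gives $\Lambda^{t_i}\le2N$ and $t_i\le L$. The total weight removed is at most $4N$. The final values of $t_i$ therefore satisfy
$$\sum_i\Lambda^{t_i}\le4N,\qquad\sum_i\Lambda^{t_i}\operatorname{nnz}(x^i)\le4Z.$$

Column $i$ receives at most $\Lambda^{t_i}+\sum_{t=1}^{t_i}\Lambda^t\le3\Lambda^{t_i}$ terms. Each is supported on the union of the supports of $x^i$ and of at most $L$ centers. A center chosen while $i$ is live has at most $\operatorname{nnz}(x^i)$ nonzeros. This proves the bounds on the terms, and shows that computing them takes time $\tilde O(Z)$.

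It remains to bound the scans in step 2.2. A round at level $\ell$ has at least $N^{\ell\gamma}$ inner points. For $\ell=0$, the center is one. For $\ell>0$, the rejected cell at level $\ell-1$ contains $y^c$, has diameter at most $R$, and has more than $N^{\ell\gamma}$ live points. So a round scans at most $N^\gamma$ points for each point that dies.

A round also scans at most $N$ points. Distinct centers have $\rho\ge(1-\nu)R_0>15\sqrt L$, so there are at most $\operatorname{pack}$ rounds. ∎

**Lemma 4.5 (Carving preserves the Gram matrix).** Every term $\beta\phi(z)$ in block $a$ has $\rho(z,c_a)\le3R_*$, and
$$\|\Psi^*\Psi-\Phi^\top\Phi\|\le18N^3e^{-L}.$$

*Proof.* In every round, $h\ge T$ and $2\nu R=h/25$.

We first show by induction that every term $\beta\phi(z)$ of $\psi_i$ has $\rho(z,x^i)\le t_i$. For an inner or boundary point, the hypothesis gives
$$\rho(z,c)\le(1+\nu)(r+h)+L\le\min\{2r,3R\}.$$
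The exponentials in step 2.5 have angles at most $T/(3rh)\le1/(3r)$. By Lemma 4.1, they move $z$ by at most $1$ and preserve its distance to $c$. This completes the induction and proves the first claim.

Next, consider the map
$$V_a:(b_1,\dots,b_{a-1},\psi)\mapsto\big(b_1,\dots,b_{a-1},\,F(u(\mathcal N_c))\psi,\,F(-u(\mathcal N_c))\psi\big),$$
with the $c$ and $u$ of round $a$. By Lemma 4.3, it is a linear isometry. We compare it with what round $a$ does to the written blocks of column $i$ and to $\psi_i$. The two agree on dead points.

Fix a term $\beta\phi(z)$ of a live point $i$. Call an eigenvalue $k$ *typical* if $|\sqrt k-\rho(z,c)|\le2\sqrt L$. The atypical component of $\phi(z)$ has norm at most $\sqrt2e^{-2L}$. A typical $k$ satisfies
$$(1-\nu)\Delta_i-3L\le\sqrt k\le(1+\nu)\Delta_i+3L.$$
Since $2\nu R+3L\le h/4$ and $u(k)=(\sqrt k-r)(\sqrt k+r)/(3rh)$, we have the following cases.

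| Point | Typical $\sqrt k-r$ | Value of $u(k)$ | Multipliers used by the algorithm |
|---|---|---|---|
| inner | at most $-3h/4$ | at most $-1/4$ | $(1,0)$ |
| outer | at least $3h/4$ | at least $1/4$ | $(0,1)$ |
| boundary | in $[-5h/4,5h/4]$ | in $[-5/4,5/4]$ | $(f_T(u),f_T(-u))$ |

By Lemma 4.3, each multiplier is within $e^{-L}$ of the corresponding entry of $(F(u),F(-u))$ at typical eigenvalues. It is within $3$ at all eigenvalues. So the error on one term is at most $2(e^{-L}+3\sqrt2e^{-2L})\le3e^{-L}$.

Each $\psi_i$ has at most $2N$ terms, and there are at most $N$ rounds. Later isometries do not enlarge earlier errors, and every $\psi_i$ is zero at the end. Let $V$ be the composition of the $V_a$, and pad $\Psi$ with a zero block. Each column of $\Psi-V\Phi$ then has norm at most $6N^2e^{-L}$, so $\|\Psi-V\Phi\|\le6N^{5/2}e^{-L}\le1$. The claim follows from $V^*V=I$ and $\|\Phi\|\le\sqrt N$. ∎

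### 4.4 Reducing the Order within a Ball

Let $M=\lceil16R_*^2\rceil$ and $B=M^2$. Let $\chi$ give each slot an independent uniform color in $\{1,\dots,B\}$. We store only the numbers $n_{jb}$ of slots of factor $j$ that have color $b$. These can be drawn using $qB$ binomial variables.

Let $\pi(k)$ be the probability that $k$ given slots receive distinct colors. It is nonincreasing, and $\pi(k)\ge1-k^2/(2B)\ge1/2$ for $k<M$. Put
$$g(k)=\pi(k\bmod M)^{-1/2}.$$
Since $g$ has period $M$, it is a combination of the $M$ functions $e^{2\pi\mathrm ilk/M}$. By Lemma 4.1, $g(\mathcal N_c)$ turns each term into $M$ terms.

For a point $z$ and a center $c$, with $\alpha_j,\xi_j$ as in Lemma 4.1, define $v_b(z)\in\mathbb C^{1+d}$ by
$$v_b(z)=\Big(\prod_j\alpha_j^{n_{jb}}\Big)\oplus\bigoplus_j\Big(\sqrt{n_{jb}}\;\alpha_j^{n_{jb}-1}\prod_{j'\ne j}\alpha_{j'}^{n_{j'b}}\Big)\xi_j.$$
Here $0^0=1$, and the $j$-th summand is zero when $n_{jb}=0$.

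We define $\Psi_\chi$ in two steps. First apply $g(\mathcal N_{c_a})$ to each block $a$ of $\Psi$. Then replace each resulting term $\beta\phi(z)$ in block $a$ by
$$\beta\;e_a\otimes v_1(z)\otimes\cdots\otimes v_B(z),$$
where the $v_b$ are formed with center $c_a$ and $e_a$ is a standard basis vector.

**Lemma 4.6 (Color coding).** For every $\chi$, we have $\Psi_\chi^*\Psi_\chi\preceq2\Psi^*\Psi$. Moreover,
$$\|\mathbb E_\chi[\Psi_\chi^*\Psi_\chi]-\Psi^*\Psi\|\le144N^2e^{-2L}.$$

*Proof.* Fix a block $\Psi_a$ with center $c$. Let $P_\chi$ be the orthogonal projection onto the sum of those $\mathcal H_S$ in which the slots of $S$ have distinct colors. The inner product $\langle P_\chi\phi(z),P_\chi\phi(z')\rangle$ is a sum over these sets $S$. A slot contributes the factor $\langle\xi_j,\xi_j'\rangle$ if it is in $S$, and $\overline{\alpha_j}\alpha_j'$ otherwise. Choosing $S$ means choosing at most one slot of each color. The sum therefore factors as
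$$\langle P_\chi\phi(z),P_\chi\phi(z')\rangle=\prod_{b=1}^B\langle v_b(z),v_b(z')\rangle.$$

So block $a$ contributes $\Psi_a^*G_\chi\Psi_a$ to $\Psi_\chi^*\Psi_\chi$, where $G_\chi=g(\mathcal N_c)P_\chi g(\mathcal N_c)\preceq2I$. This proves the first claim.

We have $\mathbb EP_\chi=\pi(\mathcal N_c)$. Thus $\mathbb EG_\chi$ acts on eigenvalue $k$ as $\pi(k)/\pi(k\bmod M)$. This lies in $[0,1]$, and equals $1$ for $k<M$. By Lemmas 4.1 and 4.5, the component of any written term on $k\ge M$ has norm at most $\sqrt2e^{-R_*^2/2}\le e^{-L}$. There are at most $12N$ terms, so the corresponding part of $\Psi$ has norm at most $12Ne^{-L}$. Its square bounds the bias. ∎

### 4.5 Main Result

**Theorem 4.7 (Main Result, Order Reduction).** Let $x^1,\dots,x^N$ be real points. There is a preprocessing algorithm that succeeds with probability at least $1-e^{-L}$, in time $\tilde O(Z+\min\{N^{1+\gamma},N\cdot\operatorname{pack}\})$. On success, we can draw independent random matrices $\Psi_\chi$ with $N$ columns, each in time $\tilde O(Z)$, with the following properties.

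1. The columns are explicit sums of rank-one tensors of order $B+1=L^{O(1/\gamma)}$. There are $\tilde O(N)$ tensors in total, and their factors have $\tilde O(Z)$ nonzeros.
2. $\|\mathbb E[\Psi_\chi^*\Psi_\chi]-\Phi^\top\Phi\|\le\eta$.
3. $\Psi_\chi^*\Psi_\chi\preceq2\Phi^\top\Phi+\eta I$ for every outcome.

*Proof.* The preprocessing is Algorithm 1. With prefix and suffix products, and repeated squaring for the scalar powers, all the $v_b(z)$ of one term take time $\tilde O(\operatorname{nnz}(z)+\operatorname{nnz}(c_a))$. Lemma 4.4 then gives the running times and item 1. Items 2 and 3 follow from Lemmas 4.5 and 4.6, since $e^{L/2}\ge(2N)^{50}$. ∎

## 5 Analysis of the Sketch

### 5.1 Main Result

**Theorem 5.1 (Main Result, Running Time).** Let $A$ and $K$ be as in Definition 2.2. Let $\epsilon,\delta\in(0,1)$ and $\lambda>0$, and suppose that a bound $s\ge\max\{1,s_\lambda(K)\}$ is given. With probability at least $1-\delta$, we can compute a real matrix $W$ with $\tilde O(\epsilon^{-2}s)$ rows such that $W^\top W+\lambda I\approx_\epsilon K+\lambda I$. The running time is

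1. $\tilde O(\epsilon^{-2}(Z+ns))$ if $A$ is a Khatri–Rao matrix;
2. $\tilde O(\epsilon^{-2}(Z+Ns)+N^{1+\gamma})$ in general, for any constant $\gamma\in(0,1]$.

We take $L=\lceil100\ln(2N\kappa/(\epsilon\delta))\rceil$, so that
$$\eta\|\Gamma\|_F^2\le\frac{\epsilon^2\lambda}{10N}.\tag{4}$$
For item 1 we need the following lemma, proved in Appendix A.

**Lemma 5.2 (Removing isolated points).** Let $A$ be a Khatri–Rao matrix. With probability at least $1-\delta$, in time $\tilde O(Z+\epsilon^{-2}ns)$ we can set some columns of $A$ to zero so that the new Gram matrix $K'$ satisfies $K'+\lambda I\approx_{2\epsilon}K+\lambda I$ and the remaining points have $\operatorname{pack}=\tilde O(\epsilon^{-2}s)$.

*Proof of Theorem 5.1.* We begin with item 2. Run the preprocessing of Theorem 4.7 and condition on its success.

**One repetition.** Let $S=(K+\lambda I)^{-1/2}$ and $U=\Psi_\chi\Gamma S$. By Theorem 4.7 and (4),
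$$\|\mathbb E[U^*U]-SKS\|\le\epsilon/10,\qquad\|U\|^2\le3,\qquad\|U\|_F^2\le3s.$$
Draw $\Pi$ from Lemma 2.3, independently of $\chi$, with order $B+1$, dimension $D=\max\{N,d+1\}$ and parameter $3s$. Write $U=U_1+\mathrm iU_2$ with $U_1,U_2$ real, and put
$$Y=\operatorname{Re}(U^*\Pi^\top\Pi U)=\sum_{k=1}^2(\Pi U_k)^\top\Pi U_k.$$
Since $\mathbb E[\Pi^\top\Pi]=I$, we have $\|\mathbb EY-SKS\|\le\epsilon/10$.

Each $U_k$ has $\|U_k\|^2\le3$ and $s_1(U_k^\top U_k)\le3s$. Lemma 2.3 with $\mu=1$ gives $\|\Pi U_k\|^2\le5$ except with probability $\delta'$. So $\|Y\|\le10$ except with probability $2\delta'$. Also, $\|Y\|\le3(mD)^{4(B+1)}$ always.

**Averaging.** Take $r=\Theta(\epsilon^{-2}\log(2n/\delta))$ independent pairs $(\chi,\Pi)$. Choose $\delta'$ so that
$$2r\delta'\le\delta/4,\qquad 6\delta'(mD)^{4(B+1)}\le\epsilon/10.$$
We may assume $s\le n$. Since $m$ is polylogarithmic in $1/\delta'$, both conditions hold with $\log(1/\delta')=\tilde O(1)$, and then $m=\tilde O(s)$.

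Let $Y'=Y\cdot\mathbf 1[\|Y\|\le10]$. Then $\|\mathbb EY'-\mathbb EY\|\le\epsilon/10$. Except with probability $\delta/4$, all $r$ copies have $Y=Y'$. By Fact 2.4, except with probability $\delta/4$, the average of the $Y'$ is within $\epsilon/2$ of its mean. So the average of the $Y$ is within $\epsilon$ of $SKS$.

Let $W$ be the vertical stack of the real and imaginary parts of the $r$ matrices $\Pi\Psi_\chi\Gamma$, scaled by $r^{-1/2}$. The average of the $Y$ equals $SW^\top WS$, which proves (1). The matrix $W$ has $2rm=\tilde O(\epsilon^{-2}s)$ rows.

**Running time.** Each repetition applies $\Pi$ to $\tilde O(N)$ rank-one tensors with $\tilde O(Z)$ nonzeros, and then multiplies by $\Gamma$. This takes time $\tilde O(Z+Ns)$. Adding the preprocessing gives item 2.

For item 1, first apply Lemma 5.2. The remaining columns have statistical dimension at most $s$. Run the algorithm above on them with $\gamma=1$ and the same $L$, and give $W$ zero columns elsewhere. The preprocessing costs $\tilde O(Z+n\cdot\operatorname{pack})=\tilde O(Z+\epsilon^{-2}ns)$. The total error is at most $5\epsilon$ and the failure probability is at most $2\delta$. Rescaling both completes the proof. ∎

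### 5.2 Discussion

Table 1 compares the bounds for Khatri–Rao matrices.

| Reference | Factors | Rows | Running time |
|---|---|---|---|
| [AKK+20, Theorem 1], constant probability | any | $\epsilon^{-2}ps^2$ | $Z+\epsilon^{-2}p^2ns^2$ |
| [AKK+20, Theorem 3] | any | $\epsilon^{-2}p^4s$ | $\epsilon^{-2}(p^4Z+p^5ns)$ |
| [SWYZ21], no ridge | equal | $\epsilon^{-2}p^2n$ | $nd+\epsilon^{-2}p^2n^2$ |
| [WZ22] | any | $\epsilon^{-2}s$ | $Z+\operatorname{poly}(p,1/\epsilon)\,ns^2$ |
| Theorem 5.1 | any | $\epsilon^{-2}s$ | $\epsilon^{-2}(Z+ns)$ |

*Table 1. Polylogarithmic factors are omitted. In the earlier bounds, $Z$ counts a repeated factor once for each repetition.*

In general $\Omega(s)$ rows are necessary. Indeed, if $K$ has $2s$ eigenvalues equal to $\lambda$ and the rest are zero, then (1) with $\epsilon<1/2$ forces $\operatorname{rank}W\ge2s$. So for constant $\epsilon$, our running time matches the cost of reading the input and writing a dense sketch, up to polylogarithmic factors.

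The result has limitations. The sketches of [AKK+20, SWYZ21] are oblivious, and ours is not. Our term $Z$ carries a factor $\epsilon^{-2}$, which [SWYZ21, WZ22] avoid. We need a ridge term. For nonsingular $K$, taking $\lambda\le\lambda_{\min}(K)$ gives $W^\top W\approx_{2\epsilon}K$, at a cost polylogarithmic in $\operatorname{tr}K/\lambda$. Finally, the hidden powers of the logarithm are large.

## 6 Applications

### 6.1 Product Kernels

**Corollary 6.1 (Product kernels).** Let $k(x,x')=\prod_{j=1}^q\langle\varphi_j(x),\varphi_j(x')\rangle^{p_j}$. Suppose the real feature vectors $\varphi_j(x)$ of $n$ data points are given and have $Z$ nonzeros in total. Then (1) can be achieved with $\tilde O(\epsilon^{-2}s)$ rows in time $\tilde O(\epsilon^{-2}(Z+ns))$.

This restates item 1 of Theorem 5.1. For kernels on $\mathbb R^d$ such as $\prod_j(1+x_jx_j')$ and $\prod_j\cos(x_j-x_j')$, the time is $\tilde O(\epsilon^{-2}n(d+s))$. For the polynomial kernel, it is $\tilde O(\epsilon^{-2}(\operatorname{nnz}(X)+ns))$.

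Gaussian factors are also allowed. Suppose the data have norm at most $r_0$, and let $\varphi(x)$ be the unit vector along $(1,x/\sqrt p)$, with $p\ge2r_0^2$. Since $|\ln(1+t)-t|\le t^2$ for $|t|\le1/2$,
$$\Big|\,p\ln\langle\varphi(x),\varphi(x')\rangle+\tfrac12\|x-x'\|^2\Big|\le2r_0^4/p.$$
Taking $p=\operatorname{poly}((1+r_0)N\kappa/\epsilon)$ changes $K$ by at most $\epsilon\lambda/n$ in norm. By (2), it changes the statistical dimension by at most one. The radius thus enters only through its logarithm.

The sketch also solves kernel ridge regression. If $z_*=(K+\lambda I)^{-1}y$ and $\hat z=(W^\top W+\lambda I)^{-1}y$, then (1) gives $\|\hat z-z_*\|_{K+\lambda I}\le\frac\epsilon{1-\epsilon}\|z_*\|_{K+\lambda I}$, where $\|z\|_G^2=z^\top Gz$.

### 6.2 Tensor Norms and Mean Embeddings

Taking $n=s=1$ in item 2 of Theorem 5.1 gives the following.

**Corollary 6.2 (Norm of a sum of rank-one tensors).** Let $\mathcal T$ be a sum of $N$ real rank-one tensors of any order, whose factors have $Z$ nonzeros. With probability at least $1-\delta$, we can estimate $\|\mathcal T\|_F^2$ within $\epsilon(\|\mathcal T\|_F^2+\lambda)$ in time $\tilde O(\epsilon^{-2}Z+N^{1+\gamma})$.

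The dependence on $1/\lambda$ is polylogarithmic. The error is therefore relative even when the terms cancel down to an inverse polynomial fraction of their size. The squared maximum mean discrepancy between two weighted point sets has this form for every kernel in Section 6.1. Sketches with almost relative error for the Gaussian kernel distance were studied in [PT18].

### 6.3 Pooled Kernels and the Neural Tangent Kernel

Let $X$ have $N$ unit columns, called patches, and let $\Gamma$ assign each patch, with a weight, to one of $n$ items. Let $\sigma(t)=\sum_{l\ge0}C_lt^l$, with $C_l\ge0$ and $\sigma(1)\le1$. The *pooled kernel* is $K=\Gamma^\top\sigma(X^\top X)\Gamma$, where $\sigma$ is applied entrywise.

**Theorem 6.3 (Pooled kernels).** Let $\eta_0=\epsilon/(2N^2\kappa)$, and suppose $\sum_{l>Q}C_l\le\eta_0$, where $Q\ge2$. There is a table of $O(\log Q\log(1/\eta_0))$ degrees and weights, depending only on $\sigma$, $Q$ and $\eta_0$, with the following property. Given the table and $s\ge\max\{1,s_\lambda(K)\}$, we can achieve (1) with probability at least $1-\delta$, using $\tilde O(\epsilon^{-2}s)$ rows and time
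$$\tilde O\big(\epsilon^{-2}(\operatorname{nnz}(X)+Ns)+N^{1+\gamma}\big).$$
Here $\tilde O$ also hides powers of $\log Q$.

The proof is in Appendix B. The table is computed once for the kernel, and its construction is not included in the running time.

The neural tangent kernel considered in [SWYZ21] has $\sigma(t)=t(\frac12-\frac{\arccos t}{2\pi})$. They show that $0\le C_l\le(l+1)^{-3/2}$, so $Q=O(\eta_0^{-2})$ suffices. Without pooling, their running time is $\tilde O(nd+\epsilon^{-4}\lambda^{-4}n^6)$. Theorem 6.3 also covers the convolutional version with average pooling, where $s\le n$ regardless of the number of patches.

### 6.4 Sparse Sketches

For a Khatri–Rao matrix, let $s_{\rm loc}\ge1$ bound the statistical dimension of every principal submatrix of $K$ indexed by a $\rho$-ball of radius $3R_*$ about a data point. Recall that $R_*$ is polylogarithmic. On data made of many small, distant clusters, $s_{\rm loc}$ can be constant while $s=\Omega(n)$.

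**Theorem 6.4 (Local statistical dimension).** Given $s_{\rm loc}$, with probability at least $1-\delta$ we can compute a matrix $W$ that satisfies (1) and has $\tilde O(\epsilon^{-2}s_{\rm loc})$ nonzeros per column. The running time is $\tilde O(\epsilon^{-2}(Z+ns_{\rm loc})+n^{1+\gamma})$.

The proof is in Appendix C.

## Appendix

### A Removing Isolated Points

*Proof of Lemma 5.2.* Put $w_i=K_{ii}$ and $\tau=\epsilon^2\lambda/2$. Call two points *neighbors* if their distance $\rho$ is at most $\sqrt L$, so that each point is its own neighbor. By (3), non-neighbors satisfy $|K_{ii'}|\le\eta\sqrt{w_iw_{i'}}$. Call $i$ *light* if the sum of $w_{i'}$ over its neighbors is at most $\tau$, and *heavy* otherwise.

**Light points.** The submatrix of $K$ on the light points has the same eigenvalues as the matrix with entries $\langle\phi(x^i),\phi(x^{i'})\rangle w_{i'}$. By (4), the absolute row sums of the latter are at most $\tau+\eta\operatorname{tr}K\le\epsilon^2\lambda$. So the light submatrix has norm at most $\epsilon^2\lambda$.

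This has two consequences. First, its statistical dimension is at least its trace divided by $2\lambda$, so $\sum_{i\text{ light}}w_i\le2\lambda s$. Second, setting any collection of light columns to zero changes $\|Av\|^2$ by at most
$$2\epsilon\sqrt\lambda\,\|v\|\|Av\|+\epsilon^2\lambda\|v\|^2\le2\epsilon\big(\|Av\|^2+\lambda\|v\|^2\big).$$

**Heavy points.** Take $t$ heavy points with pairwise distances greater than $3\sqrt L$. Their neighborhoods are disjoint, and points in different neighborhoods are not neighbors. The submatrix on their union is therefore within $\eta\operatorname{tr}K$ of its block diagonal part. Each block has trace greater than $\tau$, so its statistical dimension is at least $\tau/(\tau+\lambda)\ge\epsilon^2/3$. By (2) and (4), $t\le3(s+1)/\epsilon^2$.

**The algorithm.** Sample each $i$ independently with probability $\min\{1,Lw_i/\tau\}$. Except with probability $ne^{-L}$, every heavy point has a sampled neighbor. The expected number of sampled light points is at most $4Ls/\epsilon^2$. By a Chernoff bound, their number is $O(Ls/\epsilon^2)$ except with probability $e^{-L}$.

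Apply Lemma 4.2 with $\nu=1/4$. Greedily choose a maximal set $\mathcal C$ of sampled points whose images are more than $4\sqrt L$ apart. Their distances $\rho$ exceed $3\sqrt L$, so $|\mathcal C|=O(Ls/\epsilon^2)$. Keep exactly the points whose images are within $6\sqrt L$ of the image of a member of $\mathcal C$. This takes time $\tilde O(Z+n|\mathcal C|)$.

The image of a heavy point is within $(4/3+4)\sqrt L$ of the image of a member of $\mathcal C$. So only light points are removed. Every kept point has distance $\rho\le7.5\sqrt L$ from some member of $\mathcal C$, so $\operatorname{pack}\le|\mathcal C|$. The failure probability is at most $(n+2)e^{-L}\le\delta$. ∎

### B Pooled Kernels

*Proof of Theorem 6.3.* We first approximate $\sigma$ by a sparse polynomial with nonnegative coefficients. Split the degrees $1,\dots,Q$ into classes, by parity and by the interval $[a,2a)$ that contains them, where $a$ is a power of two. Let $k=\lceil\log_3(1/\eta_0)\rceil$. By Carathéodory's theorem for cones, each class has weights $C_l'\ge0$, supported on at most $k+1$ of its degrees, such that
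$$\sum_lC_l'\,l^e=\sum_lC_l\,l^e\qquad\text{for }e=0,\dots,k,$$
where both sums run over the class.

For $0<t\le1$, the function $z\mapsto t^z$ has modulus at most $1$ on the disc $|z-3a/2|\le3a/2$. By Cauchy's estimates, its Taylor polynomial of degree $k$ at $3a/2$ has error at most $3^{-k}/2$ on $[a,2a]$. Both sets of weights give the same sum on this polynomial, and they have the same total mass. Hence $\sum_l(C_l'-C_l)t^l$ has modulus at most $3^{-k}$ times the mass of the class. Parity and continuity extend this bound to $[-1,1]$.

Keep the constant term $C_0$. We obtain a polynomial $\sigma'$ with $b=O(k\log Q)$ nonnegative terms and $|\sigma'-\sigma|\le2\eta_0$ on $[-1,1]$. Its degrees and coefficients form the table.

The pooled kernel $K'$ of $\sigma'$ satisfies $\|K'-K\|\le2\eta_0N\|\Gamma\|_F^2\le\epsilon\lambda/n$, so $s_\lambda(K')\le2s$ by (2). It is a sum of $b$ matrices $K_l\preceq K'$. The constant term is represented exactly by one row. Every other $K_l$ has the form in Definition 2.2, with $q=1$ and $p_1=l$, and
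$$s_{\lambda/b}(K_l)\le b\,s_\lambda(K')\le2bs.$$
Apply item 2 of Theorem 5.1 to each $K_l$, with ridge $\lambda/b$ and failure probability $\delta/b$, and stack the outputs. Summing the guarantees gives $W^\top W+\lambda I\approx_\epsilon K'+\lambda I$. Since $K'+\lambda I\approx_\epsilon K+\lambda I$, running the construction with $\epsilon/3$ in the sketches and one more unit of accuracy in the table proves the result, as follows. Increasing $k$ by one and using $\kappa>\|\Gamma\|_F^2/\lambda$ gives $|\sigma'-\sigma|\le\frac43\eta_0$ and $\|K'-K\|\le\frac23\epsilon\lambda$. Sketching $K'$ to accuracy $\epsilon/6$ then gives total error at most $\frac23\epsilon+\frac16\epsilon+\frac19\epsilon^2\le\epsilon$. ∎

### C Sparse Sketches

*Proof of Theorem 6.4.* We follow the proof of item 2 of Theorem 5.1, with $I\otimes\Pi$ in place of $\Pi$. The identity acts on the block index $e_a$. The sketch $\Pi$ acts on the $B$ color factors and has parameter $3s_{\rm loc}$. Column $i$ is nonzero in at most $t_i+1\le L+1$ blocks, which gives the sparsity and running time of one repetition. The expectation of $Y$ is unchanged, so it remains to bound $\|Y\|$.

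Let $I_a$ be the diagonal projection onto the columns written in round $a$. These points lie within $3R_*$ of $c_a$. Let $G_a$ be the real part of the Gram matrix of block $a$ of $\Psi_\chi\Gamma$. Theorem 4.7 gives $\sum_aG_a\preceq2K+\eta\Gamma^2$. Hence
$$G_a=I_aG_aI_a\preceq I_a(2K+\eta\Gamma^2)I_a,$$
and $s_\lambda(G_a)\le3s_{\rm loc}$ by (2) and (4).

Apply Lemma 2.3 with $\mu=\lambda$ to the real and imaginary parts of each block, restricted to the columns of $I_a$. Except with probability $2n\delta'$, the sketched Gram matrix of every block $a$ is at most $\frac32G_a+\lambda I_a$. Since $\sum_aI_a\preceq(L+1)I$, their sum is at most $(L+3)(K+\lambda I)$. Thus $\|Y\|\le L+3$.

The truncation and averaging argument now applies with this bound in place of $10$, with $\delta'$ divided by $n$, and with $r=O(L^2\epsilon^{-2}\log(2n/\delta))$ repetitions. ∎
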